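\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,lmodern,parskip,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathscr{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\d}{\operatorname{d}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A sharp criterion for linear chemical distances\\ in dependent spatial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
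\noindent Consider a translation invariant random graph in $\R^d$. Let $\beta(r)$ be the probability that a box of side length $4r$ contains an edge longer than $r$, and let $\varphi(r)$ bound the covariance of a local event in a box of side length $r$ with its distant translates. We prove that chemical distances grow at least linearly if $\sum_k(\beta(2^k)+\varphi(2^k))^{2/(d+1)}<\infty$. For $d\ge2$, neither part of this condition can be relaxed. For polynomially mixing graphs that contain the lattice $\Z^d$ and share its symmetries, the condition is also necessary. This improves a theorem of L\"uchtrath, who required polynomial decay of both quantities. In that case we find the optimal bound, up to a constant factor, on the probability of a short path.

\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 05C80, 05C12}
\end{abstract}

\section{Introduction and statement of results}

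How many long edges can a spatial random graph have before its graph distance, or \emph{chemical distance}, ceases to be comparable to the Euclidean distance? In supercritical Bernoulli percolation the two are comparable \cite{AP}. In long-range percolation with connection probability $|x-y|^{-s}$, distances are polylogarithmic for $d<s<2d$ \cite{Biskup}, a sublinear power for $s=2d$ \cite{DS,Bae1}, and linear for $s>2d$ \cite{Berger,Bae2}. L\"uchtrath \cite{Lu} extended Berger's linear lower bound \cite{Berger} to all graphs in which long edges and correlations both decay polynomially. This settled a conjecture of Hirsch \cite{Hirsch} on the Boolean model.

We identify the exact amount of decay that is needed. The answer is a summability condition with exponent $2/(d+1)$. This exponent was recently found by Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2}, after work of Ganguly, Ginsburg and Nam \cite{GGN}, in the criterion for linear growth of last-passage times and greedy lattice animals with i.i.d.\ weights. Earlier sufficient conditions, for greedy animals \cite{Martin} and for Poisson first-passage models \cite{GM,GT}, have the exponent $1/d$. The upper bounds in \cite{BSV1,BSV2} use exponential moments of sums over Poisson points and reveal the weights one scale at a time. Here edges of different lengths may depend on each other, and we can only decouple two boxes at a time, with an error. We therefore need a different argument.

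\paragraph{Framework.}
We work in the setting of \cite{JJL,Lu}. Throughout, $d\ge1$ and $\G$ is a random graph with the following properties.
\begin{description}
\item[(G1)] The vertices are located at the points of a simple, locally finite point process in $\R^d$. They may carry marks. We identify a vertex with its location.
\item[(G2)] The law of $\G$ is invariant under shifts by vectors of $\Z^d$.
\end{description}
This covers continuum models and lattice models. We write $o$ for the origin, $|\cdot|$ for the Euclidean norm, $\Lambda_m(x)=x+[-m/2,m/2)^d$ and $\Lambda_m=\Lambda_m(o)$. A set \emph{contains} an edge or a path if it contains all of its vertices.

\paragraph{Quantifying long-range effects.}
Let $\L(m,n)$ be the event that $\Lambda_m$ contains an edge longer than $n$. An event is \emph{local} for $\Lambda_m$ if it is determined by the vertices and edges contained in $\Lambda_m$. Writing $E+x$ for the translate of an event $E$, we set
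\begin{align*}
\beta(r)&:=\P(\L(4r,r)),\\
\varphi(m)&:=\sup\big\{\operatorname{Cov}(\1_E,\1_{E+x}):\ E\text{ local for }\Lambda_m,\ x\in\Z^d,\ |x|_\infty>2m\big\},
\end{align*}
and $\eps_k:=\beta(2^k)+\varphi(2^k)$. Our hypothesis is
\begin{equation}\tag{$\mathscr S$}\label{S}
\sum_{k\ge0}\eps_k^{\,2/(d+1)}<\infty .
\end{equation}
The hypotheses of \cite{Lu} are, for some $\xi<0$ and $\mu<-d$,
\begin{equation}\tag{$\mathscr P$}\label{P}
\varphi(m)=O(m^{\xi})\qquad\text{and}\qquad \P(\L(m,n))\le Cm^dn^{\mu}\quad\text{for $m\ge1$ and large $n$}.
\end{equation}
(In \cite{Lu} the mixing constant may depend on the family of events. Choosing an almost extremal event at every scale gives the form above.) Under \eqref{P} the sequence $\eps_k$ decays exponentially, while \eqref{S} already holds if $\eps_k=O(k^{-\alpha})$ for some $\alpha>(d+1)/2$.

\paragraph{Main results.}
Let $\d$ denote the graph distance, which is infinite between different components, and let
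\[
\D^\eta_L(m):=\big\{\d(x,y)\ge\eta|x-y|\text{ for all vertices }x\in\Lambda_L\text{ and }y\notin\Lambda_m\big\}.
\]

\begin{theorem}[Linear lower bound]\label{thm:main}
Assume \eqref{S}. For every $a>0$ there are $\eta>0$ and $C<\infty$ such that, for all $m\ge1$ and $L\le m/2$,
\[
\P\big(\neg\D_L^\eta(m)\big)\le C\sum_{k\ge0}\eps_k\min\big\{1,(2^k/m)^a\big\}.
\]
In particular, almost surely, $\liminf_{|y|\to\infty}\d(x,y)/|x-y|\ge\eta$ for every vertex $x$.
\end{theorem}

Taking $a>|\xi\vee(d+\mu)|$ gives the following.

\begin{corollary}\label{cor:poly}
Under \eqref{P} there are $\eta>0$ and $C<\infty$ with $\P(\neg\D_L^\eta(m))\le Cm^{\xi\vee(d+\mu)}$ for all $m\ge1$ and $L\le m/2$.
\end{corollary}

Theorem~1 of \cite{Lu} gives the bound $m^{\xi\vee(d+\mu)+o(1)}$ for fixed $L$. The next result shows that the condition on $\beta$ is exact. We call $\G$ \emph{symmetric} if its law is invariant under permutations and sign changes of the coordinates.

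\begin{theorem}[Necessity]\label{thm:nec}
Let $\G$ be symmetric, have vertex set $\Z^d$ and contain all nearest-neighbour edges. Assume that $\varphi(m)=O((\log m)^{-A})$ for every $A$. If $\sum_k\beta(2^k)^{2/(d+1)}=\infty$, then $\d(o,x)/|x|\to0$ almost surely as $|x|\to\infty$.
\end{theorem}

For these graphs, distances are therefore linear if and only if $\sum_k\beta(2^k)^{2/(d+1)}$ converges. Our last theorem shows that correlations have the same threshold as long edges.

\begin{theorem}[Optimality of both terms]\label{thm:opt}
Let $d\ge2$ and let $f\colon[1,\infty)\to(0,1]$ be non-increasing. There are locally finite graphs $\G_1,\G_2$ on $\Z^d$ that satisfy {\rm(G2)} and, for all $m,n\ge1$,
\begin{align*}
\G_1:&\qquad \varphi(m)=0, &&\P(\L(m,n))\le Cm^dn^{-d}f(n),\\
\G_2:&\qquad \varphi(m)\le Cf(m), &&\P(\L(m,n))\le Cm^de^{-n},
\end{align*}
such that both graphs have the following properties.
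\begin{enumerate}[(i)]
\item For every $\eta>0$ there is $c>0$ with $\P(\neg\D^\eta_1(m))\ge cf(4dm)$ for all large $m$.
\item If $\sum_kf(2^k)^{2/(d+1)}=\infty$, then $\d(o,x)/|x|\to0$ almost surely.
\end{enumerate}
\end{theorem}

The choices $f(r)=r^{d+\mu}$ in $\G_1$ and $f(r)=r^\xi$ in $\G_2$ show that Corollary~\ref{cor:poly} is optimal up to the constant. It was suggested in \cite{Lu} that the term $\xi$ is an artefact of the proof. The graph $\G_2$ shows that it cannot be removed without an additional hypothesis, such as the sprinkling inequality proposed there.

The exponent has a simple heuristic explanation. A path that covers a distance $\ell$ can move sideways by $\sqrt{r\ell}$ at an extra cost of order $r$. It can thus reach about $\beta(r)(\ell/r)^{(d+1)/2}$ edges of length $r$. This number is one when $r/\ell=\beta(r)^{2/(d+1)}$, which is then the fraction of the distance saved at scale $r$.

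\begin{remark}[On upper bounds]
Theorem~\ref{thm:nec} needs some assumption that makes long edges accessible, since otherwise they could all be isolated. We prove it only with the lattice as a backbone. We also do not address the linear upper bound throughout the supercritical phase, which is conjectured in \cite{Lu} and known for long-range percolation \cite{Bae2}.
\end{remark}

\section{Examples}

Corollary~\ref{cor:poly} applies to every model for which \eqref{P} is verified in \cite{Lu}. We now give examples outside the scope of \eqref{P}. In all of them disjoint boxes are independent, so $\varphi=0$.

\paragraph{Long-range percolation.}
Join $x,y\in\Z^d$ independently with probability $p_{x-y}=p_{y-x}$, and put $\beta_k=2^{kd}\sum_{2^k<|x|\le2^{k+1}}p_x$. Counting pairs of sites gives
\[
c\min\{1,\beta_k\}\le\beta(2^k)\le C(\beta_k+\dots+\beta_{k+d+1}).
\]
Hence distances are at least linear if $\sum_k\beta_k^{2/(d+1)}<\infty$. If $p$ is symmetric and equals one on unit vectors, they are sublinear otherwise. For $p_x\asymp|x|^{-2d}(\log|x|)^{-\alpha}$, linearity holds exactly when $\alpha>(d+1)/2$.

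\paragraph{The Boolean model.}
Give the points of a Poisson process, or of $\Z^d$, i.i.d.\ radii $R_x$, and join $x,y$ if $|x-y|\le R_x\vee R_y$. Then $\beta(r)\le Cr^d\,\P(R>r)$. So distances are at least linear, at every intensity, if
\[
\int_1^\infty\big(r^d\,\P(R>r)\big)^{2/(d+1)}\,\frac{\mathrm dr}{r}<\infty .
\]
This is the integral of \cite{BSV1,BSV2}. On $\Z^d$ with $R\ge1$ we also have $\beta(r)\ge c\min\{1,r^d\,\P(R>2r)\}$ for dyadic $r\ge2$, so the condition is necessary.

\paragraph{The soft Boolean model.}
On the same vertex sets, take i.i.d.\ weights $W_x\ge1$. Given the weights, join $x,y$ independently with probability $1\wedge((W_x\vee W_y)/|x-y|^d)^\nu$, where $\nu>2$. Suppose that $\P(W>w)\asymp w^{-\nu/(\nu-1)}(\log w)^{-\alpha}$ with $\alpha>0$. This power is the boundary of the range covered by \cite[Corollary~3]{Lu}. Assigning each edge to its heavier endpoint gives
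\[
\beta(r)\le Cr^d\,\E\big[1\wedge W^\nu r^{-d(\nu-1)}\big]\le C(\log r)^{-\alpha}.
\]
A single vertex in $\Lambda_r$ of weight at least $r^{d(\nu-1)/\nu}$ gives a matching lower bound. Distances are thus at least linear for $\alpha>(d+1)/2$, and on $\Z^d$ they are sublinear for $\alpha\le(d+1)/2$.

\section{Proof of the theorems}\label{sec:proofs}

We deduce the theorems from two propositions, which are proved in Section~\ref{sec:aux}. A \emph{dyadic} number is an integer power of two. A \emph{tube} of length $R$ and width $w\le R$ is the closed $w$-neighbourhood of a segment of length $R$, called its axis. A tube is convex and has diameter at most $3R$.

\paragraph{The linear lower bound.}
Assume \eqref{S} and fix $a>0$. If all $\eps_k$ vanish, then no edge is longer than one and Theorem~\ref{thm:main} holds with $\eta=1$. Otherwise set
\[
b(r):=\sum_{k\ge0}\eps_k\min\big\{(2^k/r)^a,(r/2^k)^{1/2}\big\}>0,\qquad r>0.
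\]
Then $\eps_k\le b(2^k)$ and
\begin{equation}\label{eq:b}
(r/s)^a\le b(s)/b(r)\le(s/r)^{1/2}\qquad\text{for }0<r\le s .
\end{equation}
Since $2/(d+1)\le1$, condition \eqref{S} gives $\sum_{k\ge0}b(2^k)^{2/(d+1)}<\infty$.

For a constant $\delta>0$, fixed in Proposition~\ref{prop:tube}, let $\sigma_r:=\delta r\,b(r)^{-2/(d+1)}$. Choose a dyadic $h\ge2048\,d^{3/2}$ so large that $\sum_{r\ge h}2r/\sigma_r\le1/2$, where $r$ runs over dyadic numbers. In particular $\sigma_r\ge4r$ for these $r$. Define
\[
\Phi(s):=\frac s2+\sum_{r\ge h\text{ dyadic}}2r\min\{1,s/\sigma_r\},\qquad s\ge0 .
\]
Each term is non-decreasing and subadditive in $s$, and $s/2\le\Phi(s)\le s$.

Let $\pi$ be a path from $x$ to $y$ with $\ell(\pi)$ edges. We call $|x-y|$ its \emph{displacement} and
\[
\Delta(\pi):=\Phi(|x-y|)-h\,\ell(\pi)
\]
its \emph{deficit}. If $\pi$ is cut into consecutive subpaths, then $\Delta(\pi)$ is at most the sum of their deficits.

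For a tube $T$ of length $R$ and width $w$, and for $u>0$, let $F(T,u)$ be the event that $T$ contains a path of deficit at least $u$. We call $(T,u)$ \emph{admissible} if $\sqrt{uR}\le w\le R$, and we put
\[
z(T,u):=b(u)\,Rw^{d-1}/u^d .
\]
This quantity is, up to a constant, the first-moment bound for finding one edge of length $u$ in $T$. The key estimate says that a deficit $u$ obeys the same bound.

\begin{prop}\label{prop:tube}
There are $C_1,\rho,\delta>0$, depending only on $d$ and $a$, such that $\P(F(T,u))\le C_1z(T,u)$ whenever $(T,u)$ is admissible and $z(T,u)\le\rho$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=1/(16\sqrt d\,h)$. If $\D^\eta_L(m)$ fails, there is a path from some $x\in\Lambda_{m/2}$ to some $y\notin\Lambda_m$ with fewer than $\eta|x-y|$ edges. Let $v$ be a vertex of this path with maximal sup-norm $\varrho$. Then $\varrho\ge m/2$, $|x-v|\ge\varrho/2$ and $|x-y|\le2\sqrt d\,\varrho$. So the subpath from $x$ to $v$ has deficit at least $\varrho/4-2\sqrt d\,h\eta\varrho=\varrho/8$.

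Let $n$ be dyadic with $\sqrt d\,\varrho\le n<2\sqrt d\,\varrho$, and let $T_n$ be a fixed tube of length and width $n$ centred at $o$. Then $F(T_n,n/(16\sqrt d))$ occurs. This pair is admissible, and by \eqref{eq:b} its value of $z$ is at most $Cb(n)$, which tends to zero. For large $m$, Proposition~\ref{prop:tube} thus gives
\[
\P(\neg\D^\eta_L(m))\le C\sum_{n\ge m/2\text{ dyadic}}b(n)\le C'\sum_{k\ge0}\eps_k\min\{1,(2^k/m)^a\}.
\]
Bounded $m$ are covered by enlarging $C'$. The right-hand side tends to zero and $\D_L^\eta(m)$ increases with $m$, which proves the almost sure statement.
\end{proof}

\paragraph{Sublinear distances.}
Fix a positive function $J$ with $J(s)=o(s)$ as $s\to\infty$. A \emph{route} is a finite polygonal line. Each of its segments is either \emph{walked}, at a cost equal to its length $s$, or, if it is an edge of $\G$, \emph{jumped} at cost $J(s)$. Let $\cost(x,y)$ be the infimum of the costs of routes between $x,y\in\R^d$. Define $\cost_B(x,y)$ in the same way for routes inside $B$.

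\begin{prop}\label{prop:route}
Let $\G$ be symmetric, with $\varphi(m)=O((\log m)^{-A})$ for every $A$ and $\sum_k\beta(2^k)^{2/(d+1)}=\infty$. Then $\cost(o,x)/|x|\to0$ almost surely as $|x|\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Take $J=1$. A walk of length $s$ between lattice points can be replaced by at most $\sqrt d\,s$ nearest-neighbour edges. Hence $\d\le\sqrt d\,\cost$ on $\Z^d$, and Proposition~\ref{prop:route} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\G_1$ be long-range percolation with $p_x=1$ for $|x|=1$ and $p_x=f(|x|)|x|^{-2d}$ for $|x|>1$. The stated bounds for $\G_1$ are immediate.

Put $J(s)=\lceil s/\log(es)\rceil$ for $s\ge1$. To obtain $\G_2$, replace each edge $\{p,q\}$ of $\G_1$, of length $s$, by the \emph{chain} through the points $\lfloor p+i(q-p)/J(s)\rfloor$, $0\le i\le J(s)$. Here the floor is taken coordinatewise, and loops and multiple edges are discarded. Nearest-neighbour edges are unchanged. A chain has at most $3s$ vertices, and its edges have length at most $\log(es)+\sqrt d$.

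The expected number of chains through a given site that come from edges of length at least $s_0$ is at most $C\sum_{|x|\ge s_0}|x|^{1-2d}\le Cs_0^{1-d}$. So $\G_2$ is locally finite. Taking $s_0=e^{n-\sqrt d-1}$ gives $\P(\L(m,n))\le Cm^de^{-n}$.

Now let $|x|_\infty>2m$. A chain that meets both $\Lambda_m$ and $\Lambda_m(x)$ comes from an edge of length at least $m$. The probability $P$ that such a chain is present therefore satisfies
\[
P\le C\sum_{|y|\ge m}p_y\,|y|\,m^{d-1}\le Cf(m).
\]
If all these chains are removed, the two boxes become independent, and the configuration changes with probability at most $P$. Hence the covariances in the definition of $\varphi(m)$ are at most $4P\le Cf(m)$.

For (i) we may assume $\eta<1$. Consider the edges $\{p,q\}$ of $\G_1$ with $|p|_1\le\eta m/2$ and $2dm\le|p-q|\le4dm$. Their expected number is at least $c(\eta)f(4dm)$. By independence, one of them is present with probability at least $c'(\eta)f(4dm)$. In that case $|q|>dm$, so $q\notin\Lambda_m$. In both graphs we then have $\d(o,q)\le\eta m/2+J(4dm)<\eta|q|$ for large $m$.

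For (ii), note that $\G_1$ is symmetric and has $\beta(2^k)\ge cf(4\sqrt d\,2^k)$. So Proposition~\ref{prop:route} applies to $\G_1$ with the above $J$. The graph distances of both $\G_1$ and $\G_2$ are at most $\sqrt d\,\cost$.
\end{proof}

\section{Proof of auxiliary results}\label{sec:aux}

Both propositions are proved by finding two distant boxes in which the same unlikely event occurs. This general scheme goes back to \cite{Berger,Gouere} and is also used in \cite{Lu}. To obtain the exact exponent we have to keep track of directions, for which we use a covering lemma. For a unit vector $f$, write $p^f=p-\langle p,f\rangle f$ for the component of $p$ orthogonal to $f$.

\begin{lemma}[Covering]\label{lem:cover}
Let $T$ be a tube of length $R$, width $w$ and direction $e$. Let $2\sqrt d\le\omega\le m\le R$ and $\omega\le w$. There are a set $\mathcal N$ of unit vectors and sets $Q_f\subset\Z^d$, $f\in\mathcal N$, with the following properties, where $C=C(d)$.
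\begin{enumerate}[(i)]
\item $\sharp\mathcal N\le C((w\wedge m)/\omega)^{d-1}$ and $\sharp Q_f\le CRw^{d-1}/(m\omega^{d-1})$.
\item Every unit vector $g$ with $|g^e|\le w/m$ is within distance $\omega/m$ of $\mathcal N$.
\item For $p\in T$ and $f\in\mathcal N$ there is $q\in Q_f$ with $|\langle p-q,f\rangle|\le m$ and $|(p-q)^f|\le\omega$.
\item For $t\ge1$ and $q\in Q_f$, at most $Ct^d$ points $q'\in Q_f$ satisfy $|\langle q-q',f\rangle|\le tm$ and $|(q-q')^f|\le t\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a maximal $(\omega/m)$-separated set of unit vectors $f$ with $|f^e|\le(w\wedge m)/m$. This gives (ii) and the bound on $\sharp\mathcal N$. For $f\in\mathcal N$, tile $\R^d$ by rectangular bricks with one side of length $m$ parallel to $f$ and all other sides of length $\omega/\sqrt d$. For each brick that meets $T$, put a lattice point nearest to its centre into $Q_f$. This gives (iii). A brick has diameter at most $2m$, and its projection orthogonal to $e$ has diameter at most $2w$. So the bricks that meet $T$ lie in a cylinder of length $7R$ and radius $3w$. Comparing volumes gives the bound on $\sharp Q_f$, and likewise (iv).
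\end{proof}

We turn to Proposition~\ref{prop:tube}. Put
\[
K=256d,\qquad\gamma=\frac1{4(a+d)},\qquad c_0=\frac{1-2^{-\gamma}}{24K}.
\]
The next lemma is deterministic. It finds, in any path with a large deficit and no long edge, an almost straight subpath whose deficit is built up in two distant places.

\begin{lemma}[Splitting]\label{lem:split}
Let $u>h$, let $r$ be dyadic with $u\le r<2u$, and let $T$ be a tube of length $R$. Put $R_1=R\wedge\sigma_r$ and $\tau_m=c_0u(m/R_1)^\gamma$. Suppose that $T$ contains a path of deficit at least $u$ whose edges have length at most $u/(4K)$. Then there are a dyadic $m$ with $u/(4K)<m\le R_1$ and a subpath $\pi$, with endpoints $x,y$ and displacement $s\in[Km,2Km)$, such that:
\begin{enumerate}[(i)]
\item every vertex of $\pi$ is within distance $3\sqrt{us}$ of the segment $[x,y]$;
\item $\pi$ has two subpaths of deficit at least $\tau_m$, each contained in the ball of radius $2m$ around its first vertex, whose first vertices are more than $64dm$ apart.
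\end{enumerate}
\end{lemma}

\begin{proof}
Define the non-decreasing threshold
\[
\vartheta(s):=\frac u2\Big(1+\min\Big\{1,\frac{s}{3R_1}\Big\}^\gamma\Big)\in[u/2,u].
\]
Consider the subpaths whose deficit is at least $\vartheta$ evaluated at their displacement. The whole path is one of them. Let $\pi$ be one with the fewest edges, with endpoints $x,y$ and displacement $s$. Then $s\ge\Phi(s)\ge\Delta(\pi)\ge u/2$.

\emph{The path $\pi$ is straight and short.} For an interior vertex $v$ of $\pi$, minimality gives
\begin{equation}\label{eq:pay}
\Phi(|x-v|)+\Phi(|v-y|)-\Phi(s)=\Delta(\pi[x,v])+\Delta(\pi[v,y])-\Delta(\pi)<3u/2 .
\end{equation}
Every term in the definition of $\Phi$ makes a non-negative contribution to the left-hand side. The linear term shows that $|x-v|+|v-y|\le s+3u$. So $v$ lies in an ellipsoid with foci $x,y$, and its distance from $[x,y]$ is at most the minor semi-axis $\frac12\sqrt{6us+9u^2}$. Since $u\le2s$, this proves (i).

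Suppose that $s>3\sigma_r$, and let $v$ be the first vertex with $|x-v|\ge\sigma_r$. Edges are shorter than $\sigma_r$, so $|x-v|\le2\sigma_r$ and $|v-y|\ge\sigma_r$. The term of $\Phi$ indexed by $r$ then contributes $2r\ge2u$ to \eqref{eq:pay}, a contradiction. As also $s\le3R$, we have $s\le3R_1$.

\emph{Splitting $\pi$.} Let $m$ be dyadic with $Km\le s<2Km$. Then $u/(4K)<m\le R_1$, so all edges are shorter than $m$. By the choice of $c_0$, and since $3m\le s\le3R_1$,
\begin{equation}\label{eq:tau}
\tau_m\le(m\wedge u)/6\qquad\text{and}\qquad 7K\tau_m<\vartheta(s)-\vartheta(s/2).
\end{equation}
Cut $\pi$ into consecutive pieces, ending each piece at the first vertex whose distance from the start of the piece is at least $m$, or else at $y$. Each piece lies in the ball of radius $2m$ around its first vertex. Call a piece \emph{heavy} if its deficit is at least $\tau_m$, and \emph{light} otherwise.

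A light piece $\pi'$ that is not the last piece has $h\ell(\pi')>\Phi(m)-\tau_m\ge m/3$. On the other hand, $h\ell(\pi)\le\Phi(s)<2Km$. So there are at most $7K$ light pieces. If all pieces were light, we would get $\Delta(\pi)\le7K\tau_m<\vartheta(s)$, which is false.

Let $\pi''$ run from the start of the first heavy piece to the end of the last heavy piece. Suppose that the first vertices of these two pieces are at most $64dm=Km/4$ apart. Then $\pi''$ has displacement at most $Km/4+2m\le s/2$. It is thus a proper subpath, and minimality gives $\Delta(\pi'')<\vartheta(s/2)$. All pieces outside $\pi''$ are light. By \eqref{eq:tau},
\[
\Delta(\pi)<\vartheta(s/2)+7K\tau_m<\vartheta(s),
\]
a contradiction. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tube}]
In this proof, $C$ and $C_0$ depend only on $d$ and $a$, and not on $C_1,\rho,\delta$ or $h$. Let $(T,u)$ be admissible with $z:=z(T,u)\le\rho$. Admissibility implies $u\le w$. By \eqref{eq:b},
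\begin{equation}\label{eq:bs}
b(s)\le Cb(u)(s/u)^{1/2}\qquad\text{for }s\ge u/(8K).
\end{equation}

\emph{Step 1: long edges.} Suppose that $T$ contains an edge longer than $\max\{1,u/(4K)\}$. Its length lies in $(n,2n]$ for some dyadic $n$ with $\max\{1,u/(8K)\}\le n\le3R$. The edge is contained in $\Lambda_{4n}(q)$, where $q\in n\Z^d$ is nearest to its midpoint. There are at most $C(R/n)(w/u)^{d-1}$ possible points $q$. By \eqref{eq:bs}, the probability that such an edge exists is at most
\begin{equation}\label{eq:long}
C\sum_n\frac Rn\Big(\frac wu\Big)^{d-1}b(n)\le Cz\sum_{n\ge u/(8K)}(u/n)^{1/2}\le Cz .
\end{equation}
A path of positive deficit has an edge longer than $h$, because $\Phi(s)\le s$. So \eqref{eq:long} proves the proposition for $u\le h$, provided $C_1\ge C$. We proceed by induction over the dyadic range of $u$. Let $u>h$, and assume the proposition for all admissible pairs whose second entry is at most $u/2$.

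\emph{Step 2: two small tubes.} Suppose that $F(T,u)$ occurs and that $T$ contains no edge longer than $u/(4K)$. Take $m,\pi,x,y,s$ from Lemma~\ref{lem:split}. For a constant $\Gamma\ge1$, fixed in Step~3, put
\[
\omega=\omega_m:=\min\Big\{m,\ \max\big\{\sqrt{um},\,(w\wedge m)/\Gamma\big\}\Big\}.
\]
Since $\sqrt{um}\le\sqrt{uR}\le w$ and $m>u/(4K)$, we have
\[
\frac{w\wedge m}{\Gamma}\le\omega\le w\wedge m,\qquad
\omega\ge m\wedge\sqrt{um}\ge\frac u{4K}\ge2\sqrt d,\qquad
\sqrt{um}\le2\sqrt K\,\omega .
\]
Apply Lemma~\ref{lem:cover} with these $m$ and $\omega$, and let $e$ be the direction of $T$. The vector $g=(y-x)/s$ has $|g^e|\le2w/s\le w/m$, so it is within $\omega/m$ of some $f\in\mathcal N$. By Lemma~\ref{lem:split}(i), any two vertices $p,p'$ of $\pi$ satisfy
\[
|p-p'|\le s+6\sqrt{us}\le20Km,\qquad|(p-p')^f|\le s\omega/m+6\sqrt{us}\le20K\omega .
\]
Let $T_f$ be the tube centred at $o$ with direction $f$, length $6m$ and width $w'=\min\{3m,21K\omega\}$. Note that $T_f\subset\Lambda_{16m}$.

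Let $q,q'\in Q_f$ be the points that Lemma~\ref{lem:cover}(iii) assigns to the first vertices of the two subpaths in Lemma~\ref{lem:split}(ii). These subpaths lie in $T_f+q$ and $T_f+q'$. Hence $F(T_f,\tau_m)+q$ and $F(T_f,\tau_m)+q'$ both occur. Moreover $|q-q'|\ge60dm$, so
\[
|q-q'|_\infty>32m,\qquad|\langle q-q',f\rangle|\le22Km,\qquad|(q-q')^f|\le22K\omega .
\]
By Lemma~\ref{lem:cover}(i) and (iv), the number $N_m$ of triples $(f,q,q')$ with these three properties satisfies
\begin{equation}\label{eq:Nm}
N_m\le C\,\Gamma^{d-1}\frac{Rw^{d-1}}{m\,\omega^{d-1}} .
\end{equation}

\emph{Step 3: the induction hypothesis applies.} By \eqref{eq:tau} we have $\tau_m\le u/2$ and $\sqrt{6m\tau_m}\le m\wedge\sqrt{um}\le w'\le6m$. So $(T_f,\tau_m)$ is admissible. Write $z_m=z(T_f,\tau_m)$. From \eqref{eq:b} and $\gamma(a+d)=1/4$ we get
\begin{equation}\label{eq:zm}
z_m\le C_2\Big(\frac{R_1}m\Big)^{1/4}\,\frac{b(u)\,m\,\omega^{d-1}}{u^d},
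\end{equation}
where $C_2=C_2(d,a)\ge1$ does not depend on $\Gamma$. We fix $\Gamma:=C_2$.

We bound the last fraction in \eqref{eq:zm}. If $d\ge2$ and $\omega>\sqrt{um}$, then $\omega\le w/\Gamma$, and the fraction is at most $(m/R)z/\Gamma\le(m/R_1)\rho/\Gamma$. Otherwise it is at most
\[
b(u)\Big(\frac mu\Big)^{(d+1)/2}\le\frac m{R_1}\,b(u)\Big(\frac{2\sigma_r}{r}\Big)^{(d+1)/2}=\frac m{R_1}(2\delta)^{(d+1)/2}\frac{b(u)}{b(r)}\le\frac m{R_1}\,2^a(2\delta)^{(d+1)/2}.
\]
Given $\rho$, we choose $\delta$ so that $2^a(2\delta)^{(d+1)/2}=\rho/\Gamma$. In both cases we obtain
\begin{equation}\label{eq:zm2}
z_m\le\rho\,(m/R_1)^{3/4}\le\rho .
\end{equation}
Therefore $\P(F(T_f,\tau_m))\le C_1z_m$.

\emph{Step 4: summation.} The event $F(T_f,\tau_m)$ is local for $\Lambda_{16m}$. By Steps~1--3 and the definition of $\varphi$,
\[
\P(F(T,u))\le Cz+\sum_{\substack{u/(4K)<m\le R_1\\ m\text{ dyadic}}}N_m\big(C_1^2z_m^2+\varphi(16m)\big).
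\]
By \eqref{eq:Nm} and \eqref{eq:zm}, $N_mz_m\le Cz(R_1/m)^{1/4}$. With \eqref{eq:zm2} this gives $N_mz_m^2\le C\rho z(m/R_1)^{1/2}$. By \eqref{eq:Nm}, \eqref{eq:bs} and $\omega\ge u/(4K)$, we also have $N_m\varphi(16m)\le Cz(u/m)^{1/2}$. Both bounds are geometric in $m$, so
\[
\P(F(T,u))\le C_0z+C_0C_1^2\rho z ,
\]
where we may take $C_0$ larger than the constant in \eqref{eq:long}. The choice $C_1=2C_0$ and $\rho=C_1^{-2}$ closes the induction.
\end{proof}

It remains to prove Proposition~\ref{prop:route}. We refine a route from large to small scales by inserting long edges, as is done with large weights in \cite{GGN,BSV1}. The scales are not independent here, so we control the outcome uniformly over all positions of the inserted edges. The constants in this proof are unrelated to those above.

\begin{proof}[Proof of Proposition~\ref{prop:route}]
Fix $\theta\in(0,1)$ and put $c=\theta/(1000d)$. Let $H$ be the smallest dyadic number with $\sqrt H\ge1600d$, and let $\ell_k=H^k$. We shall choose $A\ge2$ and $\rho\le1$ depending only on $d$, and then large constants $M,r_0,k_0$.

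\emph{Step 1: scales.} Call a dyadic $r\ge r_0$ \emph{usable} if $\beta(r)\ge(\log r)^{-(d+1)}$. The sum of $\beta(r)^{2/(d+1)}$ over the other dyadic $r\ge1$ converges, so the sum over usable $r$ diverges. Let $r_k$ be the largest usable $r$ with
\begin{equation}\label{eq:rk}
Mr\beta(r)^{-2/(d+1)}\le\ell_k ,
\end{equation}
and let $r_k=0$ if there is none. Put $g_k=r_k/\ell_k\le1/M$. If $k$ is the first index for which a usable $r$ satisfies \eqref{eq:rk}, then $r\le r_k$ and $\beta(r)^{2/(d+1)}\le HMr/\ell_k$. These $r$ contribute at most $2HMg_k$ to the divergent sum. Hence $\sum_kg_k=\infty$.

For $k\ge k_0$ set $v_k=\sum_{i\ge k_0}(g_i+i^{-2})H^{-|k-i|/2}$. For large $M$ and $k_0$,
\[
g_k+k^{-2}\le v_k\le\frac1{10},\qquad H^{-1/2}\le\frac{v_{k+1}}{v_k}\le H^{1/2},\qquad\sum_{k=k_0}^nv_k\le1+2\sum_{k=k_0}^ng_k .
\]
Define $\lambda_{k_0}=1$ and
\begin{equation}\label{eq:lambda}
\lambda_{k+1}=\lambda_k-\frac{\theta g_{k+1}}{4d}+3cv_k+24cv_{k+1}.
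\end{equation}
Since $\theta/(4d)=250c$, we have $\lambda_n\le1+81c-196c\sum_{k_0<k\le n}g_k$. So $\lambda_k\le2$ for all $k$, and there is a first index $n$ with $\lambda_n<\theta$. By \eqref{eq:lambda}, $\lambda_n\ge0$.

Put $u_k=cv_k\ell_k$ and $w_k=\sqrt{u_k\ell_k}$. For large $k_0$ we have $40\sqrt d\le w_k\le\ell_k/100$. A \emph{$k$-tube} is a tube of length $3\ell_k$ and width $w_k$ centred at a lattice point. For a $k$-tube $T$, let $B$ be the ball of radius $4\ell_k$ around its centre and define
\[
S(T):=\sup\big\{\cost_B(x,y)-\lambda_k|x-y|:\ x,y\in T,\ \ell_k\le|x-y|\le2\ell_k\big\}.
\]
We claim that, for $k_0\le k\le n$ and every $k$-tube $T$,
\begin{equation}\label{eq:claim}
\P(S(T)>tu_k)\le\rho\,t^{-A}\qquad\text{for all }t\ge1 .
\end{equation}
For $k=k_0$ we have $S(T)\le0$. Assume \eqref{eq:claim} for some $k<n$, and let $T$ be a $(k+1)$-tube with direction $e$. We write $\ell,w,u,r$ for $\ell_{k+1},w_{k+1},u_{k+1},r_{k+1}$. Note that $u\ge cr$ and $u\ge\sqrt H\,u_k$.

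\emph{Step 2: $T$ is likely to contain useful edges.} Call an edge $\{p,q\}$ \emph{useful} if $|p-q|\le4\sqrt d\,r$ and $\langle q-p,e\rangle\ge r/d$, for one of the two orders of its endpoints. For large $r_0$, jumping a useful edge costs at most $\theta r/(2d)$. Divide the axis of $T$ into $30$ segments of length $\ell/10$. Call $T$ \emph{stocked} if $r=0$, or if the $w$-neighbourhood of each of these segments contains a useful edge.

Let $r>0$. Every vector $y$ has an image $y'$ under a signed permutation of the coordinates with $\langle y',e\rangle\ge|y|_\infty|e|_\infty\ge|y|/d$. By symmetry, $\Lambda_{8r}$ therefore contains a useful edge with probability $p_*\ge\beta(r)/(2^dd!)$.

We have $w\ge\sqrt{cr\ell}\ge\sqrt{cM}\,r$. For large $M$, each of the $30$ neighbourhoods thus contains $n_*$ boxes $\Lambda_{8r}(q)$ with $q\in24r\Z^d$, where by \eqref{eq:rk}
\[
n_*\ge c_1\,\ell w^{d-1}/r^d\ge c_1c^{(d-1)/2}M^{(d+1)/2}/\beta(r),\qquad c_1=c_1(d)>0 .
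\]
By Chebyshev's inequality, the probability that none of these boxes contains a useful edge is at most $1/(n_*p_*)+\varphi(8r)/p_*^2$. The first term is small for large $M$. The second is small for large $r_0$, because $r$ is usable. So, given $A$ and $\rho$, we can arrange that
\begin{equation}\label{eq:stock}
\P(T\text{ is not stocked})\le\tfrac14\rho\,1000^{-A}.
\end{equation}

\emph{Step 3: building a route.} Let $x,y\in T$ with $\ell\le|x-y|\le2\ell$, ordered so that $\langle y-x,e\rangle\ge0$. Then $\langle y-x,e\rangle\ge0.99\,\ell$.

If $r>0$ and $T$ is stocked, take a useful edge $\{p,q\}$ near the axis segment onto which the midpoint of $[x,y]$ projects. We jump this edge and call $[x,p]$ and $[q,y]$ the \emph{legs}. Each leg advances by at least $\ell/3$ in direction $e$ and moves at most $2w$ sideways. Its length thus exceeds its advance by at most $6w^2/\ell=6u$. So the total length of the legs is at most $|x-y|-r/d+12u$. In all other cases we use the single leg $[x,y]$.

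Cut the legs into at most $3H$ pieces with lengths in $[\ell_k,2\ell_k]$. Each piece lies in $T$, and its direction $g$ has $|g^e|\le6w/\ell$. Apply Lemma~\ref{lem:cover} to $T$ with $m=\ell_k/10$ and $\omega=w_k/20$, and use (ii) for $g$ and (iii) for the midpoint of the piece. This shows that the $i$-th piece lies in a $k$-tube $T_i$ with direction in $\mathcal N$ and centre in $Q:=\bigcup_fQ_f$. Since $H^{3/4}\le w/w_k\le H^{5/4}$, both $\sharp\mathcal N$ and $\sharp Q$ are bounded by some $N=N(d)$.

The ball belonging to $T_i$ is contained in the ball $B$ belonging to $T$. If $T$ is stocked, then $\theta\le\lambda_k\le2$ gives
\[
\cost_B(x,y)\le\lambda_k|x-y|-\frac{\theta r}{2d}+24u+\sum_iS(T_i).
\]
If it is not, the same bound holds without the term $-\theta r/(2d)$. By \eqref{eq:lambda},
\[
\lambda_{k+1}|x-y|\ge\lambda_k|x-y|-\frac{\theta r}{2d}+3Hu_k+24u .
\]
As $\theta r/(2d)=500cr\le500u$, we conclude that
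\begin{equation}\label{eq:surplus}
\cost_B(x,y)-\lambda_{k+1}|x-y|\le\sum_i\big(S(T_i)-u_k\big)_++500u\,\1\{T\text{ is not stocked}\}.
\end{equation}

\emph{Step 4: the recursion.} Suppose that $S(T)>tu$, and that $T$ is stocked or $t\ge1000$. Then for some $x,y$ the sum in \eqref{eq:surplus} exceeds $tu/2\ge t\sqrt H\,u_k/2$. Put $t'=\max\{1,t/(12\sqrt H)\}$, and call the $i$-th piece \emph{slow} if $S(T_i)>t'u_k$. The other pieces contribute at most $t\sqrt H\,u_k/4$ to the sum, so the slow ones contribute more than that. There are two cases.

In the first case, the centres of the tubes of the slow pieces are pairwise within sup-distance $32\ell_k$. The slow pieces then lie in a ball of radius $34d\ell_k$ and on at most two straight legs. So there are at most $200d$ of them, and one has $S(T_i)>t\sqrt H\,u_k/(800d)\ge2tu_k$.

In the second case, $E+q$ and $E+q'$ occur for some $q,q'\in Q$ with $|q-q'|_\infty>32\ell_k$. Here $E$ is the event that some $k$-tube centred at $o$ with direction in $\mathcal N$ has $S>t'u_k$. It is local for $\Lambda_{16\ell_k}$, and $\P(E)\le N\rho(12\sqrt H)^At^{-A}$.

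Together with \eqref{eq:stock}, this gives
\[
\P(S(T)>tu)\le\tfrac14\rho t^{-A}+N^2\rho(2t)^{-A}+N^4\rho^2(12\sqrt H)^{2A}t^{-2A}+N^2\varphi(16\ell_k).
\]
Choose $A$ with $N^22^{-A}\le1/4$, and then $\rho$ with $N^4\rho(12\sqrt H)^{2A}\le1/4$. Walking straight shows that $S(T)\le2\ell$, so we may assume $t\le2\ell/u\le2(k+1)^2/c$. Since $\varphi(16H^k)=O(k^{-2A-1})$, the last term is at most $\rho t^{-A}/4$ for these $t$ once $k_0$ is large. This proves \eqref{eq:claim} for $k+1$.

\emph{Step 5: conclusion.} By \eqref{eq:claim}, every $n$-tube has $\E[S(T)_+]\le2u_n$. For $|x|\ge\ell_n$, cut $[o,x]$ into pieces with lengths in $[\ell_n,2\ell_n]$. Each piece lies in an $n$-tube, so
\[
\E[\cost(o,x)]\le(\lambda_n+2cv_n)|x|\le2\theta|x| .
\]
As $\theta$ was arbitrary, $\E[\cost(o,x)]=o(|x|)$. For each $x\in\Z^d$, the subadditive ergodic theorem \cite{Kingman} shows that $\cost(o,jx)/j$ converges almost surely and in $L^1$ as $j\to\infty$. The limit is non-negative with mean zero, so it vanishes. Since $\cost(o,\cdot)$ is $1$-Lipschitz, convergence along all lattice directions implies $\cost(o,x)/|x|\to0$ almost surely.
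\end{proof}

\end{document}
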